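\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf The divergence equation and John domains:\\ a short proof via a dilation identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract.} Let $\Omega\subset\rn$ be a bounded domain with the
separation property. Jiang, Kauranen and Koskela characterized the John
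condition for $\Omega$ by the solvability of $\dv\bv=f$ in $W^{1,p}_0(\Omega)^n$,
and also by its solvability in a weighted $L^p$ space. We give a short proof that
treats all $p\in(1,\infty)$ at once. The necessity of the John condition comes from
a first-order identity and one test function, with no Hardy, Poincar\'e or Korn
inequality. For the sufficiency we quote only the case of a ball and the maximal theorem.
\end{minipage}
\end{center}
\vspace{0.5cm}

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Jiang, Kauranen
and Koskela \cite{jkk14} on the geometry of domains in which the divergence
equation can be solved. The main tool is an identity that turns one solution into
another that is small near a prescribed point.

Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain, let $1<p<\infty$, and put
$p'=p/(p-1)$. We write $L^p_0(\Omega)$ for the functions in $L^p(\Omega)$ of mean
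zero, and $W^{1,p}_0(\Omega)$ for the closure of $C^\infty_c(\Omega)$ in
$W^{1,p}(\Omega)$. As in \cite{jkk14}, a field $\bv\in L^p(\Omega)^n$ is called a
\emph{solution} of $\dv\bv=f$ if
\begin{equation}\label{weak}
\int_\Omega\bv\cdot\nabla g\,dx=-\int_\Omega fg\,dx
\qquad\text{for all } g\in W^{1,p'}(\Omega).
\end{equation}
For $\bv\in W^{1,p}_0(\Omega)^n$ this means, by density, that $\dv\bv=f$ almost everywhere.

Solvability in $W^{1,p}_0(\Omega)^n$ is classical for Lipschitz domains; see
\cite{b79,g11}. Acosta, Dur\'an and Muschietti \cite{adm06} extended it to John
domains, and Diening, R\r{u}\v{z}i\v{c}ka and Schumacher \cite{drs10} gave a second
proof. Under the separation property of Buckley and Koskela \cite{bk95}, recalled
in Section 2, the converse was proved for $p<n$ in \cite{adm06}, for $p>n$ in
\cite{jkk14}, and for all $p$ by Jiang and Kauranen \cite{jk17}.

Put $\rho(x):=\dist(x,\rn\setminus\Omega)$. This function is $1$-Lipschitz on $\rn$
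and equals $\dist(x,\partial\Omega)$ in $\Omega$.

\begin{defn}[John domain]\label{john}
We call $\Omega$ a John domain with center $x_0\in\Omega$ and constant $c>0$ if
every $x\in\Omega$ is the initial point of a curve $\gamma:[0,l]\to\Omega$,
parametrized by arclength and ending at $x_0$, along which $\rho(\gamma(t))\ge ct$.
\end{defn}

We prove the following theorem, in which $C$ is always independent of $f$.

\begin{thm}\label{main}
For a bounded domain $\Omega\subset\rn$, $n\ge2$, with the separation property,
the following are equivalent:

(i) $\Omega$ is a John domain;

(ii) for some (every) $p\in(1,\infty)$, each $f\in L^p_0(\Omega)$ admits a solution
$\bv\in W^{1,p}_0(\Omega)^n$ with
$$\|\bv\|_{W^{1,p}(\Omega)}\le C\|f\|_{L^p(\Omega)};$$

(iii) for some (every) $p\in(1,\infty)$, each $f\in L^p_0(\Omega)$ admits a solution
$\bv\in W^{1,p}_0(\Omega)^n$ with
$$\|\bv/\rho\|_{L^p(\Omega)}+\|D\bv\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)};$$

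(iv) for some (every) $p\in(1,\infty)$, each $f\in L^p_0(\Omega)$ admits a solution
$\bv\in L^p(\Omega)^n$ with
$$\|\bv/\rho\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}.$$
\end{thm}

This is \cite[Theorem 1.1]{jkk14} together with the case $p=n$ of (ii), which was
left open there and settled in \cite{jk17}. In the plane it gives the following
result, also from \cite{jkk14}.

\begin{cor}\label{plane}
Conditions (i)--(iv) are equivalent for every bounded simply connected domain in $\mathbb R^2$.
\end{cor}

Let us compare our argument with the earlier ones. In \cite{jkk14}, the implication
from (ii) to (i) rests on Sobolev inequalities for $p<n$ and on Hardy's inequality for
$p>n$. These yield Poincar\'e inequalities, and an iteration over infinitely many
test functions, modeled on \cite{bk95}, then bounds the diameter of a piece of
$\Omega$ cut off by a ball. The closest work to ours is \cite{jk17}, which treats
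(ii) but not the weighted conditions. There it is shown that a bound on the
\emph{measure} of such pieces suffices, and this bound is obtained by deriving Korn's
inequality and testing it on truncated rotations. Both proofs end by quoting the
equivalence of the diameter and length forms of the John condition \cite{ms79,nv91}.

We keep the measure criterion of \cite{jk17} and shorten the argument on both sides of
it. On the analytic side, if $\bv\in W^{1,p}_0(\Omega)^n$ is a solution, then for
every $z\in\rn$ so is
\begin{equation}\label{vz}
\bv_z(x):=\frac{1}{n-1}\Big(\dv\bv(x)\,(x-z)-D\bv(x)(x-z)\Big).
\end{equation}
The evident bound $|\bv_z|\le C|x-z||D\bv|$ does the work of the Sobolev, Hardy and Korn
inequalities, for every $p$ and every domain. The measure bound then follows from
either (ii) or (iv) by one application of H\"older's inequality. On the geometric
side, we show that the polygon through the last exit points of a separation curve from
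Whitney cubes is already a John curve. We therefore need neither the diameter form
of the John condition nor a proof that the separation property survives a modification
of the curve \cite[Proposition 3.3]{jk17}. The same chains of cubes serve in the
opposite direction, where we give a compact and complete version of the decomposition
method of \cite{drs10}.

Section 2 derives the John condition from the measure bound, Section 3 solves the
equation on John domains, and Section 4 proves the identity and Theorem \ref{main}.
The only nonelementary results quoted in the proof of Theorem \ref{main} are
solvability on a ball and the Hardy--Littlewood maximal theorem. Both are used only in Section 3.

The letter $C$ stands for a positive constant whose value may change at each
occurrence. Balls are open, and $\lambda B$ is the ball concentric with $B$ with
$\lambda$ times its radius. A cube $Q$ has center $z_Q$ and diameter $d_Q$. We abbreviate
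$\|\cdot\|_{L^p(\Omega)}$ to $\|\cdot\|_p$, and $D\bv=(\partial_jv_i)_{i,j}$.

\section{The volume inequality}

In this section we show that a domain with the separation property is a John domain
as soon as no small ball separates two large subsets of it.

We say that a ball $B$ \emph{separates} two measurable sets $E,F\subset\Omega$ if both are
disjoint from $2B$ and no component of $\Omega\setminus\overline B$ meets both. The
domain satisfies the \emph{volume inequality} if there is a constant $C_0$ such that
\begin{equation}\label{V}
\min\{|E|,|F|\}\le C_0|B| \tag{$V$}
\end{equation}
whenever $B$ meets $\partial\Omega$ and separates $E$ and $F$. Observe that
\begin{equation}\label{rho}
\rho\le 3r\ \text{ on }2B,\quad\text{if $B$ has radius $r$ and meets }\partial\Omega.
\end{equation}

\begin{defn}[separation property, \cite{bk95}]\label{sep}
The domain $\Omega$ has the separation property, with base point $x_0\in\Omega$ and
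constant $C_s>0$, if every $x\in\Omega$ is joined to $x_0$ by a curve
$\gamma:[0,1]\to\Omega$, $\gamma(0)=x$, $\gamma(1)=x_0$, of the following kind.
For each $t$, with $B_t:=B(\gamma(t),C_s\rho(\gamma(t)))$, the set
$\gamma([0,t])\setminus B_t$ is either empty or has no point in the same component of
$\Omega\setminus\partial B_t$ as $x_0$.
\end{defn}

The next theorem is a form of \cite[Theorem 3.4]{jk17}.

\begin{thm}\label{geo}
A bounded domain $\Omega\subset\rn$ that has the separation property and satisfies
\eqref{V} is a John domain.
\end{thm}

We use the following Whitney decomposition. Let $\cW$ consist of the closed dyadic cubes $Q$
that are maximal subject to $\rho\ge4d_Q$ on $Q$. These cubes have disjoint interiors,
and their union is $\Omega$. The parent of $Q\in\cW$ contains a point where $\rho<8d_Q$, so
\begin{equation}\label{whitney}
4d_Q\le\rho<10d_Q\quad\text{on }Q.
\end{equation}
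In particular, a compact subset of $\Omega$ meets only finitely many cubes of $\cW$.

\begin{lem}\label{chain}
For every curve $\gamma:[a,b]\to\Omega$ there are distinct cubes $Q_1,\dots,Q_m\in\cW$
and times $a=t_1\le\dots\le t_{m+1}=b$ such that $\gamma(t_j),\gamma(t_{j+1})\in Q_j$
for $1\le j\le m$.
\end{lem}

\begin{proof}
We may assume that $a<b$. Suppose that $t_j<b$ has been chosen. Since $\gamma$ meets
finitely many cubes, one of them, $Q_j$, contains $\gamma(t)$ for times $t>t_j$
arbitrarily close to $t_j$. Being closed, it contains $\gamma(t_j)$. Let $t_{j+1}$ be the
last time at which $\gamma$ is in $Q_j$. No cube can be chosen twice, so after finitely
many steps we reach $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
Fix $Q_*\in\cW$ containing $x_0$. Given $x\in\Omega$, apply Lemma \ref{chain} to the
curve $\gamma$ of Definition \ref{sep}, and set $V_k:=|Q_1|+\dots+|Q_k|$.

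\smallskip
{\bf Claim.} There is $A>1$, independent of $x$, such that $V_k\le A|Q_k|$ for $1\le k\le m$.

\smallskip
Let $B$ be the ball with center $\gamma(t_k)$ and radius $r:=(1+C_s)\rho(\gamma(t_k))$.
It meets $\partial\Omega$, and $|B|\le C|Q_k|$ by \eqref{whitney}. By \eqref{rho} and
\eqref{whitney}, a cube of $\cW$ that meets $2B$ has diameter less than $r$, and so lies
in $3B$. Hence $V_k\le|3B|+|E|$, where $E$ is the union of those $Q_j$, $j\le k$, that miss $2B$.

If $Q_*$ meets $2B$, then $|Q_*|\le|3B|$. If not, then $B$ separates $E$ and $Q_*$.
Indeed, a component of $\Omega\setminus\overline B$ meeting both would contain $Q_*$ and
one of the cubes $Q_j$ that form $E$. It would thus connect $x_0$ to
$\gamma(t_j)\in\gamma([0,t_k])$ outside $\overline{B_{t_k}}$, contrary to Definition \ref{sep}.
So \eqref{V} applies. In both cases $\min\{|E|,|Q_*|\}\le C|B|$, and therefore
$$|E|\le\frac{|\Omega|}{|Q_*|}\min\{|E|,|Q_*|\}\le C|Q_k|.$$
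This proves the claim.

\smallskip
The claim gives $V_{k-1}=V_k-|Q_k|\le(1-1/A)V_k$, whence
$$|Q_j|\le V_j\le A(1-1/A)^{k-j}|Q_k|\qquad\text{for }j\le k.$$
Taking $n$th roots and summing, we get $\sum_{j\le k}d_{Q_j}\le Cd_{Q_k}$.
(This step is the lemma of Astala and Gehring used in \cite[Lemma 3.1]{jk17}.)

Let $\sigma$ be the polygon with vertices $x=\gamma(t_1),\dots,\gamma(t_{m+1})=x_0$,
parametrized by arclength. Its $j$th side lies in $Q_j$ by convexity. If $\sigma(s)$ is
being traced along the $k$th side, then
$$s\le\sum_{j\le k}d_{Q_j}\le Cd_{Q_k}\le C\rho(\sigma(s)),$$
with $C$ independent of $x$. This is the John condition.
\end{proof}

\section{The divergence equation}

In this section we construct solutions on John domains. The separation property is not used.

\begin{thm}\label{solve}
Let $\Omega\subset\rn$ be a John domain with constant $c$, and let $1<p<\infty$.
Each $f\in L^p_0(\Omega)$ admits a solution $\bv\in W^{1,p}_0(\Omega)^n$ with
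\begin{equation}\label{est}
\|\bv/\rho\|_p+\|D\bv\|_p\le C(n,p,c)\|f\|_p.
\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem 3.1]{jkk14}. The idea of moving the mass of $f$ along chains and
controlling it by a maximal function is that of \cite{drs10}; see also \cite{lg14}.
Here we need no partition of unity and no tree structure on $\cW$. As in \cite{lg14},
the boundary condition comes from convergence in norm.
\end{rem}

We need two classical facts. The first is the Hardy--Littlewood theorem
\cite[Chapter I]{s70}: the function $Mf(x):=\sup_{B\ni x}|B|^{-1}\int_B|f|$ satisfies
$|f|\le Mf$ almost everywhere, and $\|Mf\|_{L^p(\rn)}\le C(n,p)\|f\|_{L^p(\rn)}$ for
$1<p<\infty$. The second is solvability on a ball; see also \cite[Section III.3]{g11}.
The dependence on the radius follows by scaling.

\begin{lem}[\cite{b79}]\label{ball}
Let $B\subset\rn$ be a ball of radius $r$, and let $1<p<\infty$. For each $h\in L^p_0(B)$
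there is $\bw\in W^{1,p}_0(B)^n$ with $\dv\bw=h$ and
$$r^{-1}\|\bw\|_{L^p(B)}+\|D\bw\|_{L^p(B)}\le C(n,p)\|h\|_{L^p(B)}.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{solve}]
Extend $f$ by zero, and fix $Q_*\in\cW$ containing the center $x_0$. For $P\in\cW$ put
$B_P:=B(z_P,3d_P)$. By \eqref{whitney} we have the following.
\begin{itemize}
\item[(a)] If $P'\in\cW$ meets $P$, then $\frac25d_P<d_{P'}<\frac52d_P$, and so $P'\subset B_P$.
\item[(b)] On $B_P$ we have $d_P\le\rho\le13d_P$. In particular, $B_P\subset\Omega$.
\item[(c)] A point $x$ lies in at most $C(n)$ of the balls $B_P$, since $x\in B_P$
forces $d_P\ge\rho(x)/13$ and $P\subset B(x,4\rho(x))$.
\end{itemize}

{\bf Step 1: moving the mass of one cube.} For each $Q\in\cW$, apply Lemma \ref{chain}
to a John curve $\gamma$ from $z_Q$ to $x_0$. This gives distinct cubes $Q_1=Q,Q_2,\dots,Q_m$,
and we write $Q\prec P$ if $P$ is one of them. In that case $\gamma(t)\in P$ for some $t$, so
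$$|z_Q-\gamma(t)|\le t\le10d_P/c\qquad\text{and}\qquad 4d_Q\le\rho(z_Q)\le t+10d_P.$$
Thus there is $K=K(c)\ge1$ such that
\begin{equation}\label{shadow}
Q\subset KB_P\quad\text{whenever }Q\prec P.
\end{equation}
Put $Q_{m+1}:=Q_*$, so that $Q_j$ meets $Q_{j+1}$ for all $j\le m$, and define
$$h_1:=f\chi_Q,\qquad h_j:=\frac{\chi_{Q_j}}{|Q_j|}\int_Qf\,dx\quad(2\le j\le m+1).$$
For $P=Q_j$ with $j\le m$, set $f_{Q,P}:=h_j-h_{j+1}$. This function has integral zero and,
by (a), vanishes outside $B_P$. Moreover,
\begin{equation}\label{tele}
\sum_{P:\,Q\prec P}f_{Q,P}=f\chi_Q-\frac{\chi_{Q_*}}{|Q_*|}\int_Qf\,dx.
\end{equation}

{\bf Step 2: collecting the mass at one cube.} Fix $P$. The term $h_1$ occurs in $f_{Q,P}$
only for $Q=P$. Hence (a) and \eqref{shadow} give, almost everywhere,
\begin{equation}\label{max}
\sum_{Q:\,Q\prec P}|f_{Q,P}|\le|f|\chi_P+C\frac{\chi_{B_P}}{|P|}\int_{KB_P}|f|\,dx
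\le C\chi_{B_P}Mf.
\end{equation}
By dominated convergence, $f_P:=\sum_{Q:\,Q\prec P}f_{Q,P}$ belongs to $L^p_0(B_P)$.
By \eqref{max} and (c), the double series $\sum_{Q\prec P}f_{Q,P}$ converges absolutely
almost everywhere. Summing \eqref{tele} over $Q$ and using $\int_\Omega f\,dx=0$, we
find that $\sum_Pf_P=f$. Also, by \eqref{max}, (c) and the maximal theorem,
\begin{equation}\label{sum}
\sum_{P\in\cW}\|f_P\|_p^p\le C\|Mf\|_p^p\le C\|f\|_p^p.
\end{equation}

{\bf Step 3: solving.} Let $\bw_P$ be given by Lemma \ref{ball} for $f_P$ on $B_P$, and
extend it by zero. By (b) and (c), every finite family $\mathcal F\subset\cW$ satisfies
$$\Big\|\frac1\rho\sum_{P\in\mathcal F}\bw_P\Big\|_p^p
+\Big\|\sum_{P\in\mathcal F}D\bw_P\Big\|_p^p\le C\sum_{P\in\mathcal F}\|f_P\|_p^p.$$
Since $\rho$ is bounded, this and \eqref{sum} show that $\bv:=\sum_P\bw_P$ converges in
$W^{1,p}_0(\Omega)^n$ and satisfies \eqref{est}. Finally, $\dv\bv=\sum_Pf_P=f$.
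\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to deduce \eqref{V} from solvability. The following lemma takes the place of
Hardy's inequality.

\begin{lem}[dilation identity]\label{dil}
Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain, and let $1<p<\infty$ and $z\in\rn$.
If $\bv\in W^{1,p}_0(\Omega)^n$ is a solution of $\dv\bv=f$, then the field $\bv_z$ defined in
\eqref{vz} is also a solution in the sense of \eqref{weak}, and
$$|\bv_z(x)|\le C(n)\,|x-z|\,|D\bv(x)|.$$
\end{lem}

\begin{proof}
The bound is clear from \eqref{vz}. Write $y=x-z$. For $\bv\in C^\infty_c(\Omega)^n$ the
product rule gives
$$\dv\big((\dv\bv)\,y\big)=n\dv\bv+y\cdot\nabla\dv\bv,\qquad
\dv\big((D\bv)\,y\big)=\dv\bv+y\cdot\nabla\dv\bv.$$
Subtracting, we get $\dv\bv_z=\dv\bv$. Both fields are smooth with compact support in $\Omega$, so
$$\int_\Omega\bv_z\cdot\nabla g\,dx=\int_\Omega\bv\cdot\nabla g\,dx
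\qquad\text{for all }g\in W^{1,p'}(\Omega).$$
As $\Omega$ is bounded, the map $\bv\mapsto\bv_z$ is continuous from $W^{1,p}(\Omega)^n$ to
$L^p(\Omega)^n$. The last equality therefore extends to all $\bv\in W^{1,p}_0(\Omega)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{solve}, (i) implies (iii) for every $p$. Since $\rho$ is bounded, (iii)
implies (ii) and (iv) with the same $p$. In view of Theorem \ref{geo}, it suffices to show
that either (ii) or (iv), for a single $p$, implies \eqref{V}.

Let $B=B(z,r)$ meet $\partial\Omega$ and separate $E$ and $F$. We may assume that
$\mu:=\min\{|E|,|F|\}>0$. Set
$$f:=\frac{\chi_E}{|E|}-\frac{\chi_F}{|F|}\in L^p_0(\Omega),
\qquad\text{so that}\quad\|f\|_p\le2\mu^{-1/p'}.$$
Let $\bv$ be the solution provided by the hypothesis. In case (ii) put $\bu:=\bv_z$ and use
Lemma \ref{dil}. In case (iv) put $\bu:=\bv$ and use \eqref{rho}. Either way, $\bu$ is a solution with
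$$\|\bu\|_{L^p(\Omega\cap2B)}\le Cr\|f\|_p.$$

Choose a smooth $\varphi:\rn\to[0,1]$ with $\varphi=0$ on $\frac32B$, $\varphi=1$ outside $2B$,
and $|\nabla\varphi|\le C/r$. Define $g$ on $\Omega$ to be $\varphi$ on those components of
$\Omega\setminus\overline B$ that meet $E$, and $0$ elsewhere. The components are open and
$\varphi$ vanishes near $\overline B$, so $g$ is a bounded smooth function on $\Omega$ with
\begin{equation}\label{test}
g=1\text{ on }E,\qquad g=0\text{ on }F,\qquad|\nabla g|\le Cr^{-1}\chi_{2B}.
\end{equation}
In particular, $g\in W^{1,p'}(\Omega)$. By \eqref{weak} and H\"older's inequality,
$$1=\int_\Omega fg\,dx=-\int_\Omega\bu\cdot\nabla g\,dx
\le\frac Cr\,|2B|^{1/p'}\|\bu\|_{L^p(\Omega\cap2B)}\le C\Big(\frac{|B|}{\mu}\Big)^{1/p'}.$$
Hence $\mu\le C|B|$ with $C$ independent of $B$, $E$ and $F$, which is \eqref{V}.
\end{proof}

\begin{rem}
The computation in Lemma \ref{dil} is an instance of a standard fact: the exterior derivative
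commutes with the Lie derivative along the dilation field $x-z$. Here it is applied to the
$(n-1)$-form associated with $\bv$. We are not aware of an earlier use of it in this problem.
The lemma says nothing about the size of $\bv$ itself, and indeed $\bv/\rho$ need not belong
to $L^p$ when $p\le n$; see \cite[Example 4.1]{jkk14}.
\end{rem}

\begin{rem}
The same test function gives the necessity of the John condition for the weighted Poincar\'e
inequalities of \cite[Theorem 2.1]{jkk14}. Let $1\le p\le q<\infty$ and $b=np/q+p-n\ge0$, and
suppose that $\|u-u_\Omega\|_q^p\le C\int_\Omega|\nabla u|^p\rho^b\,dx$ for bounded smooth $u$,
where $u_\Omega$ is the mean of $u$. Taking $u=g$ and using \eqref{test} and \eqref{rho}, we get
$2^{-p}\mu^{p/q}\le Cr^{n+b-p}=Cr^{np/q}$. This is \eqref{V}, so under the separation property
Theorem \ref{geo} applies.
\end{rem}

\begin{proof}[Proof of Corollary \ref{plane}]
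A bounded simply connected plane domain has the separation property by \cite{bk95}, so
Theorem \ref{main} applies.
\end{proof}

\end{document}
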